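\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Matrix-valued Penrose operators and compact quaternionic complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} A quaternionic complex manifold is a $4m$-manifold with a torsion-free connection whose holonomy group lies in $U^{*}(2m)=SL(m,\HH)\cdot U(1)$. Hitchin pointed out that, for $m>1$, the known compact examples have zero Ricci form, except for locally symmetric ones of dimension $12$. For every $m\geq 5$ with $m\equiv 1\pmod 4$ we construct compact examples with non-zero Ricci form which are not locally symmetric. Like ruled surfaces, they are covered by rational curves. We compute their holonomy algebra. It is not all of $\mathfrak{u}^{*}(2m)$, but it has dimension $(2m-1)^{2}$ and acts on a parallel subbundle of codimension four as the full algebra $\mathfrak{u}^{*}(2m-2)$. The examples are torus bundles, whose fibres are spaces of solutions of a Penrose operator twisted by a matrix-valued $1$-form.\\

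{\bf Key words and phrases:} quaternionic complex manifolds, holonomy, Penrose operators, twistor spaces.

{\bf Mathematical Subject Classification:} 53C26, 53C28, 53C29.

\section{Introduction}

The group $U^{*}(2m)=SL(m,\HH)\cdot U(1)$ is a real form of $GL(2m,\C)$ and belongs to Berger's list of holonomy groups. Following Joyce \cite{joyce}, we call a $4m$-manifold {\it quaternionic complex} if it carries a torsion-free connection with holonomy group contained in $U^{*}(2m)$. Such a manifold is complex and its canonical bundle is hermitian, so it has a Ricci form. For $m=1$ one takes, by convention, the scalar-flat K\"ahler surfaces. The compact ones are either Ricci-flat, or rational or ruled.

Hitchin discusses the search for compact examples with $m>1$ in \cite[Section 4]{hitchin}. There are analogues of K3 surfaces and tori, with zero Ricci form: hyper-K\"ahler manifolds, hypercomplex nilmanifolds \cite{bdv} and Swann's twists \cite{swann}. But, in his words, there is ``nothing like the ruled surfaces''. The only examples with non-zero Ricci form that he lists are those of Pontecorvo \cite{ponte}, which are locally symmetric and have $m=3$. This leaves open whether compact examples with non-zero Ricci form exist for any other $m>1$, and whether they must be locally symmetric.

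We answer both questions in Theorem \ref{main} of Section \ref{sholonomy}. For every $m\equiv 1\pmod 4$, $m\geq 5$, there is a compact quaternionic complex $4m$-manifold, covered by rational curves, with non-zero Ricci form and with holonomy algebra
$$
\left(\mathfrak{u}(1)\oplus\mathfrak{u}(1)\oplus\mathfrak{sl}(m-1,\HH)\right)\ltimes\HH^{m-1}.
$$
It is not locally symmetric. We do not obtain holonomy equal to $U^{*}(2m)$, which is the strongest form of Hitchin's problem, and we say nothing about the other values of $m$.

The method has a parallel in the work of David \cite{david}. She lets the quaternionic connection vary by a $1$-form. This changes the Penrose operator by a term of order zero and, when the connection is self-dual, it changes the holomorphic structure of the vertical bundle $\Theta$ of the twistor space. The exact connections give a canonical class of holomorphic structures. She uses this freedom to show that certain Penrose operators have no solutions. We look for solutions instead, and our $1$-form takes values in matrices. On $S^{2}\times H^{2}$ we take $\alpha=h^{-1}dh$, where $h$ is a family of invertible matrices depending linearly on the point of $S^{2}$. No such family exists among scalars. The Penrose operator twisted by $\alpha$ has enough solutions to trivialize the bundle on which it acts, and these become the fibres of our manifolds. The trace of $\alpha$ is exact, and this keeps $\Theta$ in its canonical class.

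Section \ref{sbundles} turns a space of solutions into a quaternionic complex manifold. Section \ref{spenrose} constructs the solutions, and Section \ref{sholonomy} computes the holonomy and takes compact quotients.

Several ingredients have older models. Salamon \cite{salamon} showed that an instanton on a quaternionic manifold gives a quaternionic structure on the total space of an associated bundle, and Proposition \ref{total} is a version of this with flat fibre coordinates. Our connection resembles the 't Hooft ansatz for instantons \cite{atiyah}. Families of tori over $\C P^{1}$ with varying quaternionic complex structure go back to Blanchard \cite{blanchard}, and the use of an arithmetic group to compactify a family of tori is that of Kuga \cite{kuga}. Other compact quaternionic manifolds were built by Joyce \cite{joyce2}, and circle actions on quaternionic complex manifolds have recently been studied by Hasegawa \cite{hasegawa}.

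\section{Basic facts}\label{basic}

Our sign convention for curvature is $R_{X,Y}=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$. The letters $i,j,k$ denote the unit quaternions, and $\C=\R\oplus\R i$. Elements of $\R^{r}$ and $\HH^{r}$ are rows. Quaternionic scalars act on them from the left and matrices from the right. The Lie algebra $\mathfrak{sl}(r,\HH)$ consists of the matrices whose trace has zero real part.

\subsection{Quaternionic complex manifolds}

Let $Q\subset\mathrm{End}(TM)$ be an almost quaternionic structure on a $4m$-manifold and let $I$ be a section of $Q$ with $I^{2}=-1$. A torsion-free connection $D$ which preserves $Q$, $I$ and a volume form has holonomy group in $U^{*}(2m)$, and makes $I$ integrable. We then say that $(M,Q,I,D)$ is quaternionic complex. The curvature of $D$ takes values in $\mathfrak{sl}(m,\HH)\oplus\R I$. If $fI$ is its second component, where $f$ is a $2$-form, then the Ricci form is
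\begin{equation}\label{ricci}
\rho=\sqrt{-1}\,\tr_{\C}R^{D}=-2mf .
\end{equation}
The form $f$ depends only on the connection induced on $Q$.

In the language of \cite{david}, a connection which preserves a volume form is {\it exact}, and it induces on $\Theta$ a holomorphic structure in the canonical class \cite[Corollary 4]{david}. Since $DI=0$, the section $I$ solves the Penrose equation. It therefore defines a holomorphic section of $\Theta$ \cite[Proposition 5]{david}, which vanishes exactly at the points $\pm I$ of the twistor lines.\\

\textbf{Penrose operators:} Let $\V\to M$ be a real vector bundle on which the bundle of algebras $\R\oplus Q$ acts from the left. A connection $\nabla'$ on $\V$ is {\it compatible} with $D$ if $\nabla'(Js)=(DJ)s+J\nabla's$ for all sections $J$ of $Q$ and $s$ of $\V$. Its {\it Penrose operator} sends $s$ to the class of $\nabla's$ modulo the $Q$-linear maps $TM\to\V$. Thus $s$ is a {\it solution} if and only if
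$$
\nabla'_{JX}s=J\,\nabla'_{X}s,\qquad X\in TM,\quad J\in Q.
$$
In the $E$--$H$ formalism, $\V$ has the form ${\bf F}\otimes{\bf H}$. This operator is the analogue, for ${\bf F}\otimes{\bf H}$, of the one considered in \cite{david} for $S^{2}({\bf H})$.

\subsection{The surface $S^{2}\times H^{2}$}\label{surface}

Let $B=S^{2}\times H^{2}$ be the product of the unit sphere in $\R^{3}$ and the hyperbolic plane of curvature $-1$. Let $\nabla$ be its Levi-Civita connection and $I$ its complex structure, with $IX=p\times X$ on $T_{p}S^{2}$.

We identify $T_{x}B$ isometrically with $\HH$, so that $TS^{2}=\C$, $TH^{2}=\C j$ and $I$ is left multiplication by $i$. Two such identifications differ by a map $X\mapsto e^{it}Xe^{it'}$. Hence the left multiplications by imaginary quaternions form a parallel subbundle $Q$, and $(B,Q,I,\nabla)$ is quaternionic complex. The tensors
$$
X\mapsto Xi,\qquad (X,Y,Z)\mapsto Xi\bar{Y}Z
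$$
are well defined and parallel. The curvature of $\nabla$ is given by
\begin{equation}\label{curvB}
R_{1,i}Z=-\tfrac12(iZ+Zi),\qquad R_{j,k}Z=\tfrac12(iZ-Zi),
\end{equation}
and it vanishes on pairs of vectors tangent to different factors. The Ricci form $\rho_{B}$ is the area form of $S^{2}$ minus that of $H^{2}$.\\

\textbf{Killing fields:} Let $\mathfrak{g}=\mathfrak{so}(3)\oplus\mathfrak{so}(2,1)$ be the space of Killing fields of $B$. For $\xi\in\mathfrak{g}$, the endomorphism $\nabla\xi$ equals $h^{1}_{\xi}I$ on $TS^{2}$ and $h^{2}_{\xi}I$ on $TH^{2}$, for two functions $h^{1}_{\xi}$ and $h^{2}_{\xi}$. Put $h_{\xi}=h^{1}_{\xi}+h^{2}_{\xi}$. Then
\begin{equation}\label{killing}
\nabla_{X}\xi=\tfrac12h_{\xi}(iX+Xi)-h^{2}_{\xi}\,Xi,\qquad
dh_{\xi}(X)=\re(\xi i\bar{X}).
\end{equation}
The first formula is checked separately for $X\in\C$ and $X\in\C j$. The second follows from the Killing identity $\nabla_{X}(\nabla\xi)=R_{X,\xi}$.

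We use the basis $\xi_{1},\xi_{2},\xi_{3}$ of $\mathfrak{so}(3)$ given by $\xi_{l}(p)=e_{l}\times p$. For these fields $h_{\xi_{l}}=p_{l}$ and $h^{2}_{\xi_{l}}=0$.

\section{From solutions to quaternionic complex manifolds}\label{sbundles}

In this section $(B,Q,I,\nabla)$ is any quaternionic complex manifold, of dimension $4n$. Let $\V\to B$ be a bundle as in Section \ref{basic}, of real rank $4r$, with a compatible connection $\nabla'$ which preserves a volume form of $\V$. Let $\VV$ be a real vector space of solutions of the Penrose operator of $\nabla'$, and assume that the evaluation map $\VV\to\V_{x}$ is bijective for every $x\in B$.

Consider $N=B\times\VV$, with projection $\pi:N\to B$. We regard vector fields $X,Y$ on $B$ and elements $v,v'$ of $\VV$ as vector fields on $N$. Evaluation identifies the vertical bundle with $\pi^{*}\V$. Thus $TN=\pi^{*}TB\oplus\pi^{*}\V$, and the diagonal action of $Q$ and $I$ defines corresponding structures on $N$.

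\begin{prop}\label{total}
The formulas
$$
D_{X}Y=\nabla_{X}Y,\qquad D_{X}v=D_{v}X=\nabla'_{X}v,\qquad D_{v}v'=0
$$
make $N$ a quaternionic complex manifold of dimension $4m$, where $m=n+r$. The structure is invariant under the translations of $\VV$, and under every automorphism of $(B,Q,I,\nabla,\V,\nabla')$ which preserves $\VV$. Moreover:
\begin{enumerate}
\item[(i)] The vertical bundle is parallel. The connections induced on it and on the quotient $\pi^{*}TB$ are $\pi^{*}\nabla'$ and $\pi^{*}\nabla$.
\item[(ii)] The Ricci form of $N$ is $\frac{m}{n}\pi^{*}\rho_{B}$.
\item[(iii)] $R^{D}_{X,Y}=R^{\nabla}_{X,Y}\oplus R^{\nabla'}_{X,Y}$ and $R^{D}_{v,v'}=0$. The endomorphism $R^{D}_{v,X}$ is $Q$-linear, vanishes on the vertical bundle and takes vertical values.
\end{enumerate}
\end{prop}

\begin{proof}
Since $[X,v]=[v,v']=0$, the connection $D$ is torsion-free. We can write $D=\pi^{*}(\nabla\oplus\nabla')+C$, where the tensor $C$ is given by
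$$
C_{X}=0,\qquad C_{v}X=\nabla'_{X}v,\qquad C_{v}v'=0.
$$
The endomorphism $C_{v}$ is trace-free, and it is $Q$-linear because $v$ solves the Penrose equation. Hence $D$ and $\pi^{*}(\nabla\oplus\nabla')$ induce the same connections on $Q$ and on $\Lambda^{4m}T^{*}N$. So $D$ preserves $Q$, $I$ and a volume form, and it induces on $Q$ the pull-back connection. Together with (\ref{ricci}), this gives (ii). The invariance and (i) are clear from the definitions.

Along a slice $B\times\{v\}$ the connection is $\nabla\oplus\nabla'$, which gives the first formula in (iii). The second holds because $C_{v}C_{v'}=0$. Finally,
$$
R^{D}_{v,X}v'=0,\qquad R^{D}_{v,X}Y=\nabla'_{\nabla_{X}Y}v-\nabla'_{X}\nabla'_{Y}v .
$$
This endomorphism is $Q$-linear since the curvature of $Q$ is pulled back from $B$.
\end{proof}

\section{A Penrose operator with many solutions}\label{spenrose}

We return to $B=S^{2}\times H^{2}$. Let $W=\R^{r}$ and $\V=TB\otimes W$, whose fibres we identify with $\HH^{r}$. Let $\phi_{1},\phi_{2},\phi_{3}$ be real $r\times r$ matrices such that
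\begin{equation}\label{cond1}
h(p):=p_{1}\phi_{1}+p_{2}\phi_{2}+p_{3}\phi_{3}\quad\text{is invertible for all }p\in S^{2}.
\end{equation}
Define a matrix of $1$-forms, a matrix of Killing fields and a matrix of vector fields by
$$
\alpha=h^{-1}dh,\qquad \Xi=\xi_{1}\phi_{1}+\xi_{2}\phi_{2}+\xi_{3}\phi_{3},\qquad \zeta=h^{-1}\Xi .
$$
Applying the constructions of Section \ref{surface} to each entry, we have $h_{\Xi}=h$ and $h^{2}_{\Xi}=0$. By (\ref{killing}), $\alpha(X)=\re(\zeta i\bar{X})$, so that $\zeta$ is determined by $\alpha$. We define a connection on $\V$ by
\begin{equation}\label{conn}
\nabla^{\alpha}_{X}s=\nabla_{X}s+sA_{X},\qquad A_{X}=\tfrac12\,i\bar{X}\zeta .
\end{equation}

\begin{lem}\label{volume}
The connection $\nabla^{\alpha}$ is compatible with $\nabla$ and preserves a volume form of $\V$.
\end{lem}

\begin{proof}
Compatibility holds because $A_{X}$ acts from the right. The real trace of $s\mapsto sA_{X}$ is
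$$
4\,\re\,\tr A_{X}=2\,\tr\,\alpha(X)=X\left(\log(\det h)^{2}\right).
$$
Hence $(\det h)^{2}\nu$ is $\nabla^{\alpha}$-parallel, where $\nu$ is the Riemannian volume form of $\V$.
\end{proof}

An element $\xi\in\mathfrak{g}\otimes W$ is a row of Killing fields, and $h_{\xi}$ is a row of functions. Define a section of $\V$ by
$$
s_{\xi}=\xi-g\,\Xi,\qquad g=h_{\xi}h^{-1}.
$$

\begin{prop}\label{solutions}
For every $\xi\in\mathfrak{g}\otimes W$, the section $s_{\xi}$ is a solution of the Penrose operator of $\nabla^{\alpha}$.
\end{prop}

\begin{proof}
Write $s=s_{\xi}$. The second formula in (\ref{killing}) gives
$$
dg(X)=\left(dh_{\xi}(X)-g\,dh(X)\right)h^{-1}=\re(si\bar{X})\,h^{-1}.
$$
Since $h_{\xi}-gh=0$, the first formula in (\ref{killing}) gives
$$
\nabla_{X}s=-Xi\,h^{2}_{\xi}-dg(X)\,\Xi=-Xi\,h^{2}_{\xi}-\re(si\bar{X})\,\zeta .
$$
Now $\re(si\bar{X})=\frac12(si\bar{X}-Xi\bar{s})$, where $\bar{s}$ is the row of conjugate entries. Therefore
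$$
\nabla^{\alpha}_{X}s=Xi\left(\tfrac12\bar{s}\zeta-h^{2}_{\xi}\right).
$$
The right hand side commutes with left multiplication of $X$ by quaternions.
\end{proof}

We now select $4r$ of these solutions. Using the basis $\xi_{1},\xi_{2},\xi_{3}$, identify $\mathfrak{so}(3)\otimes W$ with $W^{3}$, and consider the subspaces
$$
W_{\phi}=\{(w\phi_{1},w\phi_{2},w\phi_{3}):w\in W\},\qquad
W_{p}=\{(p_{1}w,p_{2}w,p_{3}w):w\in W\}.
$$
Let $W'\subset W^{3}$ be a subspace of dimension $r$ such that
\begin{equation}\label{cond2}
W^{3}=W'\oplus W_{\phi}\oplus W_{p}\quad\text{for all }p\in S^{2},
\end{equation}
and put
$$
\VV=W'\oplus\left(\mathfrak{so}(2,1)\otimes W\right)\subset\mathfrak{g}\otimes W .
$$

\begin{lem}\label{evaluation}
For every $x\in B$, the map $\VV\to\V_{x}$, $\xi\mapsto s_{\xi}(x)$, is bijective.
\end{lem}

\begin{proof}
Both spaces have dimension $4r$. Let $x=(p,z)$ and suppose that $s_{\xi}(x)=0$, where $\xi\in\VV$. Put $\eta=\xi-g(x)\Xi\in\mathfrak{g}\otimes W$. Then $\eta(x)=0$ and $h_{\eta}(x)=0$.

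The $\mathfrak{so}(3)$-component of $\eta$ vanishes at $p$, so it lies in $W_{p}$. It is also the difference of an element of $W'$ and an element of $W_{\phi}$. By (\ref{cond2}), all three elements are zero. Thus $\xi=\eta$ is a row of Killing fields of $H^{2}$. They vanish at $z$, and so do their covariant derivatives, since $h^{2}_{\eta}(x)=h_{\eta}(x)=0$. Hence $\xi=0$.
\end{proof}

\begin{lem}\label{exist}
Suppose that $r$ is divisible by four. Then there is a subspace $W'$ for which (\ref{cond1}) and (\ref{cond2}) hold on a non-empty open set of triples $(\phi_{1},\phi_{2},\phi_{3})$.
\end{lem}

\begin{proof}
Since $S^{2}$ is compact, both conditions are open, and it is enough to find one triple. Let $\phi_{1},\phi_{2},\phi_{3}$ be anticommuting matrices with square $-1$. Then $h(p)^{2}=-1$, so (\ref{cond1}) holds. Define
$$
\psi:W^{3}\to W,\qquad \psi(w_{1},w_{2},w_{3})=w_{1}\phi_{1}+w_{2}\phi_{2}-2w_{3}\phi_{3}.
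$$
This map vanishes on $W_{\phi}$. It is bijective on each $W_{p}$, because $p_{1}\phi_{1}+p_{2}\phi_{2}-2p_{3}\phi_{3}$ is invertible. So any complement $W'$ of $W_{\phi}$ in $\ker\psi$ satisfies (\ref{cond2}).
\end{proof}

We end this section with the curvature of $\nabla^{\alpha}$. At a point of $B$, let
$$
a=\alpha(1),\qquad b=\alpha(i),\qquad \beta=a+ib,\qquad \bar{\beta}=a-ib,
$$
and define the complex $r\times r$ matrix
\begin{equation}\label{P}
P=1+\bar{\beta}\beta=1+a^{2}+b^{2}+i[a,b].
\end{equation}

\begin{prop}\label{curvature}
The curvature $R^{\alpha}$ of $\nabla^{\alpha}$ satisfies
$$
R^{\alpha}_{1,i}\,s=-\tfrac12\,is+\tfrac12\,s\,iP,\qquad
R^{\alpha}_{1,j}\,s=-\tfrac12\,s\,jP,\qquad
R^{\alpha}_{1,k}\,s=-\tfrac12\,s\,kP .
$$
\end{prop}

\begin{proof}
The matrix $\beta=\zeta i$ is the matrix of vector fields $h^{-1}\,\mathrm{grad}\,h$. Write $X=X_{1}+X_{2}$, with $X_{1}\in\C$ and $X_{2}\in\C j$. The entries of $h$ are linear functions on $S^{2}$, so that $\nabla_{X}\mathrm{grad}\,h=-hX_{1}$. Hence
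$$
A_{X}=\tfrac12(\bar{X}_{1}+X_{2})\beta,\qquad \nabla_{X}\beta=-\alpha(X)\beta-X_{1}.
$$
We have $R^{\alpha}_{X,Y}s=R_{X,Y}s+sG_{X,Y}$, where
$$
G_{X,Y}=(\nabla_{X}A)_{Y}-(\nabla_{Y}A)_{X}+A_{Y}A_{X}-A_{X}A_{Y}.
$$
The matrices $A_{1}=\frac12\beta$ and $A_{i}=-\frac12 i\beta$ commute, so
$$
G_{1,i}=\tfrac12\,i(a\beta+1)+\tfrac12(b\beta+i)=\tfrac12\,i\bar{\beta}\beta+i .
$$
Adding the term (\ref{curvB}) gives the first formula. If $Y$ is $j$ or $k$, then $R_{1,Y}=0$, $\nabla_{Y}\beta=0$ and $\beta Y=Y\bar{\beta}$. Therefore
$$
G_{1,Y}=-\tfrac12Y(a\beta+1)+\tfrac14Y(\beta-\bar{\beta})\beta=-\tfrac12Y(1+\bar{\beta}\beta),
$$
which gives the other two.
\end{proof}

\section{Compact quotients and their holonomy}\label{sholonomy}

\begin{lem}\label{generate}
Let $r\geq 3$. For all pairs $(a,b)$ in a dense open set of pairs of real $r\times r$ matrices, the elements $iP$, $jP$, $kP$, with $P$ given by (\ref{P}), generate the Lie algebra $\mathfrak{sl}(r,\HH)$.
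\end{lem}

\begin{proof}
We complexify by means of the embedding of algebras
$$
Z+jZ'\mapsto\begin{pmatrix}Z&-\bar{Z}'\\ Z'&\bar{Z}\end{pmatrix},\qquad Z,Z'\in M_{r}(\C).
$$
Write $U(Z)$ and $L(Z)$ for the block matrices whose only non-zero block is $Z$, in the upper right and lower left corner respectively. The complex span of the images of $iP,jP,kP$ is spanned by
\begin{equation}\label{three}
\diag(P,-P'),\qquad U(P'),\qquad L(P),
\end{equation}
where $P=1+\beta'\beta$, $P'=1+\beta\beta'$ and $\beta'=a-ib$. These matrices are trace-free and depend polynomially on $(a,b)$. The set of complex pairs $(a,b)$ for which they generate $\mathfrak{sl}(2r,\C)$ is Zariski open. If it is non-empty, its real points form a dense open set. So it is enough to find one complex pair, and we may choose $\beta$ and $\beta'$ independently.

Choose an invertible $\beta$ whose inverse $\gamma$ satisfies
\begin{equation}\label{generic}
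\beta_{\mu\mu}\gamma_{\mu\mu}\neq 0,\qquad
\beta_{\mu\nu}\gamma_{\nu\mu}\neq\beta_{\nu\mu}\gamma_{\mu\nu}\quad\text{for all }\mu\neq\nu .
\end{equation}
This is possible because $GL(r,\C)$ is irreducible and each condition holds somewhere. The first holds at the identity. For the second, take a third index $\kappa$ and $\beta=1+e_{\mu\nu}+e_{\nu\kappa}+e_{\kappa\mu}$, where the $e_{\mu\nu}$ are the matrix units. Then $\beta_{\mu\nu}=1$, $\beta_{\nu\mu}=0$ and $\gamma_{\nu\mu}=\frac12$.

Let $\Lambda=\diag(\lambda_{1},\dots,\lambda_{r})$ with $\lambda_{\mu}=3^{\mu}$, and put $\beta'=(\Lambda-1)\gamma$. Then $P=\Lambda$ and $P'=\beta\Lambda\gamma$. After conjugation by $\diag(1,\beta)$, the matrices (\ref{three}) become
$$
T=\diag(\Lambda,-\Lambda),\qquad U(\beta\Lambda),\qquad L(\gamma\Lambda).
$$
Let $\mathfrak{l}$ be the complex Lie algebra which they generate. The matrices $U(e_{\mu\nu})$ and $L(e_{\mu\nu})$ are eigenvectors of $\mathrm{ad}\,T$, with eigenvalues $\pm(\lambda_{\mu}+\lambda_{\nu})$, and this sum determines the unordered pair of indices. Decomposing into eigenvectors, we find that $\mathfrak{l}$ contains $U(e_{\mu\mu})$, $L(e_{\mu\mu})$ and, for $\mu\neq\nu$,
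$$
U_{\mu\nu}=U(\beta_{\mu\nu}\lambda_{\nu}e_{\mu\nu}+\beta_{\nu\mu}\lambda_{\mu}e_{\nu\mu}),\qquad
L_{\mu\nu}=L(\gamma_{\mu\nu}\lambda_{\nu}e_{\mu\nu}+\gamma_{\nu\mu}\lambda_{\mu}e_{\nu\mu}).
$$
Since $[U(Z),L(Z')]=\diag(ZZ',-Z'Z)$, it also contains
\begin{align*}
[U_{\mu\nu},L(e_{\nu\nu})]&=\diag(\beta_{\mu\nu}\lambda_{\nu}e_{\mu\nu},\,-\beta_{\nu\mu}\lambda_{\mu}e_{\nu\mu}),\\
[U(e_{\mu\mu}),L_{\mu\nu}]&=\diag(\gamma_{\mu\nu}\lambda_{\nu}e_{\mu\nu},\,-\gamma_{\nu\mu}\lambda_{\mu}e_{\nu\mu}).
\end{align*}
By (\ref{generic}), these two matrices are linearly independent. Hence $\mathfrak{l}$ contains $\diag(e_{\mu\nu},0)$ and $\diag(0,e_{\nu\mu})$ for all $\mu\neq\nu$. Together with $U(e_{11})$ and $L(e_{11})$, these generate $\mathfrak{sl}(2r,\C)$.
\end{proof}

For $m=r+1$, write $\HH^{m}=\HH\oplus\HH^{r}$ and let $\mathfrak{p}\subset\mathfrak{u}^{*}(2m)$ be the Lie algebra of the endomorphisms
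\begin{equation}\label{p}
(q,s)\mapsto(t\,iq+t'\,qi,\ t\,is+sK+qc),
\end{equation}
where $t,t'\in\R$, $K\in\mathfrak{sl}(r,\HH)$ and $c\in\HH^{r}$. It has dimension $(2m-1)^{2}$. It preserves $\HH^{r}$ and acts on it as the full algebra $\mathfrak{u}^{*}(2r)$.

\begin{thm}\label{main}
Let $m\geq 5$ and $m\equiv 1\pmod 4$. There is a compact quaternionic complex manifold $(M,Q,I,D)$ of dimension $4m$ with the following properties.
\begin{enumerate}
\item[(a)] $M$ is a bundle of tori over $\C P^{1}\times\Sigma$, where $\Sigma$ is a compact hyperbolic Riemann surface. Its Ricci form is $m$ times the pull-back of the Ricci form of the base.
\item[(b)] Through every point of $(M,I)$ passes a smooth rational curve on which $c_{1}(M,I)$ has degree $2m$. In particular $c_{1}(M,I)\neq 0$ in real cohomology.
\item[(c)] The holonomy algebra of $D$ is $\mathfrak{p}$, and $D$ is not locally symmetric.
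\end{enumerate}
\end{thm}

\begin{proof}
Put $r=m-1$ and fix a point $x_{0}=(e_{3},z_{0})$ of $B$. Choose the identification $T_{x_{0}}B=\HH$ so that $1=e_{1}$ and $i=e_{2}$. At this point, $a=\phi_{3}^{-1}\phi_{1}$ and $b=\phi_{3}^{-1}\phi_{2}$. By Lemmas \ref{exist} and \ref{generate}, we can choose $\phi_{1},\phi_{2},\phi_{3}$ and $W'$ so that (\ref{cond1}) and (\ref{cond2}) hold, and so that $iP,jP,kP$ generate $\mathfrak{sl}(r,\HH)$ at $x_{0}$. By Lemma \ref{volume}, Proposition \ref{solutions} and Lemma \ref{evaluation}, we can apply Proposition \ref{total}. We obtain a quaternionic complex structure on $N=B\times\VV$.

The quadratic form $y_{1}^{2}+y_{2}^{2}-3y_{3}^{2}$ has no non-trivial rational zero. Its group of integral automorphisms is therefore a cocompact lattice in its real orthogonal group \cite{borel}. Let $\Gamma$ be a torsion-free subgroup of finite index which lies in the identity component, and put $\Sigma=\Gamma\backslash H^{2}$. We let $\Gamma$ act on $B$ through the second factor. It acts by holomorphic isometries which fix $h$ and $\Xi$. Hence it preserves $\nabla^{\alpha}$, and the map $\xi\mapsto s_{\xi}$ is equivariant.

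On $\VV=W'\oplus(\mathfrak{so}(2,1)\otimes W)$, the group $\Gamma$ acts trivially on $W'$ and $W$, and by the adjoint representation on $\mathfrak{so}(2,1)$. The integral matrices form a $\Gamma$-invariant lattice in the orthogonal Lie algebra of our quadratic form. Choosing any lattices in $W'$ and $W$, we obtain a $\Gamma$-invariant lattice $\VV_{\mathbb{Z}}\subset\VV$. The group $\Gamma\ltimes\VV_{\mathbb{Z}}$ acts on $N$ freely, properly and cocompactly, and it preserves the structure. Let $M$ be the quotient. Claim (a) follows from Proposition \ref{total}(ii).

The spheres $S^{2}\times\{z\}\times\{v\}$ are $I$-holomorphic and embed in $M$. By (a), the integral of the Ricci form over each of them is $4\pi m$. This proves (b).

Let $\mathfrak{hol}$ be the holonomy algebra at a point above $x_{0}$. It contains all curvature endomorphisms at that point. By Proposition \ref{total}(i), it preserves the vertical space $\HH^{r}$. It acts on the quotient through the holonomy algebra of $B$, which by (\ref{curvB}) is the whole algebra of maps $q\mapsto t\,iq+t'qi$. Since it lies in $\mathfrak{u}^{*}(2m)$, we get $\mathfrak{hol}\subset\mathfrak{p}$.

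Let $\mathfrak{n}\cong\HH^{r}$ be the abelian ideal of $\mathfrak{p}$ defined by $t=t'=0$ and $K=0$. Let $\mathfrak{h}$ be the image of $\mathfrak{hol}$ in $\mathfrak{p}/\mathfrak{n}=\R^{2}\oplus\mathfrak{sl}(r,\HH)$. We have just seen that $\mathfrak{h}$ projects onto $\R^{2}$. By Propositions \ref{total}(iii) and \ref{curvature}, its projection to $\mathfrak{sl}(r,\HH)$ contains $iP$, $jP$ and $kP$, so this projection is also onto. Since $\mathfrak{sl}(r,\HH)$ is perfect, $[\mathfrak{h},\mathfrak{h}]=\mathfrak{sl}(r,\HH)$. Hence $\mathfrak{h}=\mathfrak{p}/\mathfrak{n}$.

By Proposition \ref{total}(iii), the endomorphisms $R^{D}_{v,X}$ belong to $\mathfrak{hol}\cap\mathfrak{n}$. They are not all zero. Otherwise the first Bianchi identity
$$
R^{D}_{X,Y}v+R^{D}_{Y,v}X+R^{D}_{v,X}Y=0
$$
would give $R^{\alpha}=0$ at $x_{0}$, contrary to Proposition \ref{curvature}. Thus $\mathfrak{hol}\cap\mathfrak{n}$ is a non-zero subspace of $\HH^{r}$ invariant under $\mathfrak{sl}(r,\HH)$. This real representation is irreducible, so $\mathfrak{n}\subset\mathfrak{hol}$ and $\mathfrak{hol}=\mathfrak{p}$.

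Finally, suppose that $R^{D}$ is parallel. By the Ambrose--Singer theorem, $\mathfrak{hol}$ is then spanned by the curvature endomorphisms at one point. By Proposition \ref{total}(iii), their restrictions to the vertical space span a space of dimension at most $\dim\Lambda^{2}T_{x_{0}}B=6$. But the restriction of $\mathfrak{p}$ has dimension $4r^{2}\geq 64$. This contradiction completes the proof of (c).
\end{proof}

{\bf Remark:} Both limitations of Theorem \ref{main} are built into the construction. The vertical bundle is always parallel, so the holonomy cannot be irreducible. And (\ref{cond1}) says that the sum of $r$ copies of the tautological line bundle of $\R P^{2}$ is trivial. Its total Stiefel--Whitney class then forces $r$ to be divisible by four. The existence of a compact manifold with holonomy group equal to $U^{*}(2m)$, $m>1$, is not decided here.

\end{document}
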